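\documentclass[preprint,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Optimal Thomas--Fermi--Weizs\"acker bounds on the Kohn--Sham kinetic
energy: application to slabs and clusters}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Orbital free calculations replace the Kohn--Sham kinetic energy $T_s$ by
$T_{TF}+\lambda T_W$ or by $F(N_e)T_{TF}+T_W$. We bound the error of this
replacement from both sides with optimal coefficients. For every density that
varies in one direction, however rapidly, we prove
$T_{TF}+\frac19T_W\le T_s\le T_{TF}+T_W$. An explicit nonlocal functional
improves the upper bound and meets the lower one in the slowly varying limit.
For every spherical density the two inequalities hold up to the term
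$\frac16\int\rho/r^2$. For large clusters of any smooth shape, with a uniform
interior and a fixed surface profile, they hold up to $O(N_e^{5/9})$, which is
smaller than the surface energy. Such clusters therefore obey both the
Lieb--Thirring and the March--Young conjectures. Their exact factor $F$ is
$1-A_1N_e^{-1/3}$, with an $A_1$ that necessarily depends on shape and profile.
For arbitrary densities we obtain $T_s\ge(3/4)^{1/3}T_{TF}+\frac1{27}T_W$.

\noindent PACS Numbers : 71.10, 31.15, 36.40
\end{abstract}

\maketitle

\section{Introduction}

Orbital free density functional theory reaches large systems by expressing the
Kohn--Sham (KS) kinetic energy $T_s$ through the electron density alone.
Nehete, Shah and Kanhere \cite{nsk} applied it to clusters with two
combinations of the Thomas--Fermi and Weizs\"acker terms. One is
$T_{TF}+\lambda T_W$, where $\lambda=\frac19$ comes from the gradient expansion
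\cite{kirzhnits}, and $\lambda=\frac15$ and $1$ are also in use. The other is
$F(N_e)T_{TF}+T_W$ \cite{acharya}, where $F\simeq1-A_1N_e^{-1/3}$ for a large
number $N_e$ of electrons and $A_1=1.314$. With the second they reproduced the
shapes of several small clusters, with bondlengths typically within 5\% of the
KS values. Nonlocal and machine learned functionals have since improved the
accuracy considerably \cite{modern}. All these assessments rest on comparison
with KS calculations for chosen systems.

Where no such comparison is possible one needs inequalities. Two classical
conjectures propose them. Lieb and Thirring \cite{lt} conjectured that
$T_s\ge T_{TF}$. The bound $T_s\le T_{TF}+T_W$ goes back to March and Young
\cite{my}, whose argument is valid for electrons in one dimension; see
Ref.~\cite{review}. In three dimensions, Read and Schulz \cite{rs} proved
$T_s\ge(3/4)^{1/3}T_{TF}\simeq0.909\,T_{TF}$, and an improvement by Uyar,
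corresponding to a factor of about $0.92$, is reported in Ref.~\cite{pet}.
The results of Nam \cite{nam}, of Seiringer and Solovej \cite{ss} and of Lewin,
Lieb and Seiringer \cite{lls} give
$|T_s-T_{TF}|\le\epsilon T_{TF}+C_\epsilon T_W$, with $C_\epsilon$ growing at
least as $1/\epsilon$. For a droplet with $T_{TF}\sim N_e$ and
$T_W\sim N_e^{2/3}$ this leaves an uncertainty of order $N_e^{5/6}$. That is
larger than the surface energy, which distinguishes one shape from another.

The coefficient $\frac19$ is the subject of two recent works. Csirik
\cite{csirik} proved the gradient expansion asymptotically for small, slowly
varying periodic perturbations of the uniform gas. Peteranderl \cite{pet}
proved a lower bound with the exact Thomas--Fermi constant and a positive
gradient term, but only in very high dimensions.

Here we prove bounds in three dimensions that have the exact Thomas--Fermi
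constant and the best possible gradient coefficients, $\frac19$ from below and
$1$ from above. They require no slow variation. They cover slabs
(Theorem~\ref{slab}), spherical clusters of any size (Theorem~\ref{sphere}) and
large droplets of any smooth shape (Theorem~\ref{drop}), the last two up to
terms smaller than the surface energy. Theorem~\ref{general} is a weaker lower
bound that holds for every density. The main new ingredient is a sharp one
dimensional inequality, Proposition~\ref{key}.

Section II defines the functionals and establishes the one dimensional
estimates. Section III contains the theorems and their consequences. All results
are analytical.

\section{Formalism and Analytical details}

\subsection{Total energy and kinetic functionals}

We use atomic units and spin unpolarized densities. With local pseudopotentials
the total energy is $T_s[\rho]+U[\rho]$. The functional $U$ collects the
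Hartree, exchange-correlation, electron-ion and ion-ion terms, and is the same
in the KS and orbital free methods. The kinetic energy is
\begin{equation}
T_s[\rho]=\inf\bigl\{\Tr(-\nabla^2\gamma):\ 0\le\gamma\le1,\
2\gamma({\bf r},{\bf r})=\rho({\bf r})\bigr\},
\label{Ts}
\end{equation}
where $\gamma$ is the density matrix of one spin. Fractional occupations are
allowed. At the density of a noninteracting ground state, (\ref{Ts}) is the
kinetic energy of the KS orbitals. With $k=(3\pi^2\rho)^{1/3}$,
\begin{equation}
T_{TF}=\frac3{10}\int\rho k^2\,d^3r,\qquad
T_W=\frac12\int|\nabla\sqrt\rho|^2\,d^3r .
\end{equation}
Unless stated otherwise, $\sqrt\rho$ belongs to the Sobolev space $H^1$. The
letter $C$ denotes constants whose value may change.

\subsection{Reduction to one dimension}

Let $\Gamma=\sum_j|\psi_j\rangle\langle\psi_j|$ be a nonnegative operator on
$L^2(\R)$ with $\sum_j\|\psi_j\|_{H^1}^2<\infty$. No upper bound is imposed on
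its eigenvalues. We write
\[
n=\sum_j|\psi_j|^2,\qquad \tau=\sum_j|\psi_j'|^2,\qquad
t(\Gamma)=\int\tau,\qquad W[n]=\int|(\sqrt n)'|^2 .
\]
The Schwarz inequality gives $n'^2\le4n\tau$, so that $W[n]\le t(\Gamma)$. In
the same way $T_W\le T_s$ \cite{ho}. If $0\le\gamma_1,\gamma_2\le1$ and $b\ge0$
is a function, then
\begin{equation}
\Tr(b\gamma_1b\gamma_2)\le\min\{\Tr b^2\gamma_1,\ \Tr b^2\gamma_2\}.
\label{pauli}
\end{equation}

{\it Slabs.} For $\rho=\rho(z)$ all energies are per unit area, and $\gamma$ is
taken invariant under translations in the plane. It is then a family of
operators $0\le\gamma_{\bf q}\le1$ on $L^2(\R)$, labeled by the parallel
momentum ${\bf q}$. As in Ref.~\cite{glm}, put
$\Gamma=\pi^{-1}\int\gamma_{\bf q}\,d^2q$. Then $n=2\pi\rho$, and the kinetic
energy is
\begin{equation}
\frac1{4\pi}\Bigl[t(\Gamma)+\frac1\pi\int q^2\Tr\gamma_{\bf q}\,d^2q\Bigr].
\label{slabkin}
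\end{equation}
Applying (\ref{pauli}) to each pair of momenta, and keeping the one of larger
modulus, gives
\begin{equation}
\frac1\pi\int q^2\Tr(b^2\gamma_{\bf q})\,d^2q\ \ge\ \frac12\Tr(b\Gamma)^2 .
\label{transverse}
\end{equation}
Conversely, every $\Gamma\ge0$ arises from its spectral projections
$\gamma_{\bf q}={\bf 1}(\Gamma>q^2)$, and for these
\begin{equation}
\frac1\pi\int q^2\gamma_{\bf q}\,d^2q=\frac12\Gamma^2 .
\label{nested}
\end{equation}
Hence $4\pi T_s$ is the infimum, at density $n=2\pi\rho$, of
\begin{equation}
{\cal E}(\Gamma)=t(\Gamma)+\tfrac12\Tr\Gamma^2 .
\label{E}
\end{equation}
In these variables $4\pi T_W=W[n]$ and $4\pi T_{TF}=c_0\int n^{5/3}$, where
\[
c_0=\tfrac35(3\pi/2)^{2/3}.
\]

{\it Spheres.} For $\rho=\rho(r)$ we may average $\gamma$ over rotations. It
then consists of operators $0\le\gamma_l\le1$ acting on the reduced radial
functions in $L^2(0,\infty)$. Put $\Gamma=\sum_l(2l+1)\gamma_l$, so that
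$n=2\pi r^2\rho$. The kinetic energy is
\begin{equation}
t(\Gamma)+\sum_l(2l+1)\,l(l+1)\Tr(r^{-2}\gamma_l),
\label{sphkin}
\end{equation}
while $T_W=W[n]$ and $T_{TF}=c_0\int r^{-4/3}n^{5/3}dr=\frac35\int nk^2dr$.

\subsection{A sharp lower bound}

\begin{proposition}\label{key}
Every $\Gamma$ as above satisfies
\begin{equation}
{\cal E}(\Gamma)\ \ge\ c_0\int n^{5/3}+\frac19W[n].
\label{keyineq}
\end{equation}
\end{proposition}

Without its last term, (\ref{keyineq}) is the dual form of the known sharp
Lieb--Thirring inequality for the squares of the eigenvalues \cite{lt,al}.
Stubbe \cite{stubbe} derived that inequality from the commutator inequality of
Yang and of Harrell and Stubbe \cite{hs}. We apply a weighted form of the
commutator inequality \cite{lp} to an almost optimal $\Gamma$, which solves a
nonlinear equation of the kind studied in Ref.~\cite{fgl}. As in the rigidity
arguments of Gidas and Spruck \cite{gs}, the weight is a power of the solution.
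The outcome is that a gradient coefficient below $\frac19$ forces the density to
become uniform.

\begin{proof}
Taking the real part of the kernel of $\Gamma$ preserves $n$ and $t$ and does
not increase $\Tr\Gamma^2$. We therefore work with real operators. Fix
$0<\lambda<\frac19$, and let $c_*\ge0$ be the largest constant such that
${\cal E}-\lambda W\ge c_*\int n^{5/3}$ for all $\Gamma$. It suffices to prove
$c_*\ge c_0$ and then let $\lambda\to\frac19$.

{\it Step 1: an almost optimal operator.} Let $c_*<c<c_*+1$. Some $\Gamma$ has
${\cal E}-\lambda W<c\int n^{5/3}$, and after a smooth cutoff it has compact
support. The scaling
\begin{equation}
\Gamma(x,y)\to a^3\Gamma(ax,ay)
\label{scale}
\end{equation}
multiplies every term by $a^4$, so we may place the support in $(0,1)$. For
$\Gamma\ge0$ on $(0,1)$ with Dirichlet conditions, define
\[
{\cal F}(\Gamma)={\cal E}(\Gamma)-\lambda\int u'^2-c\int n^{5/3}
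+\frac\epsilon3N^3,\qquad u=\sqrt{n+\delta},\quad N=\Tr\Gamma .
\]
As $\delta\downarrow0$, $\int u'^2$ increases to $W[n]$. We can therefore fix
$\epsilon,\eta>0$, depending on $c$, such that $\inf{\cal F}\le-\eta$ for all
small $\delta>0$.

The infimum is attained. Since $\max n\le(Nt)^{1/2}$,
\[
{\cal F}\ge(1-\lambda)t-cN^{4/3}t^{1/3}+\epsilon N^3/3 ,
\]
so $t$ and $N$ are bounded along a minimizing sequence. The symmetric kernels
$\Psi(x,y)$ of $\Gamma^{1/2}$ are then bounded in $H^1_0((0,1)^2)$. A
subsequence converges weakly in that space and strongly in $L^2$. Along it
$\Gamma$ converges in trace norm, and $n$, being bounded in $H^1$, converges
uniformly. Regard $\Psi(x)=\Psi(x,\cdot)$ as a vector in $L^2(0,1)$. The two
gradient terms of ${\cal F}$ are
\[
\int\Bigl(|\Psi'|^2-\lambda\frac{(\Psi\cdot\Psi')^2}{|\Psi|^2+\delta}\Bigr)dx .
\]
This is a positive quadratic form in $\Psi'$ whose coefficients are bounded and,
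along a further subsequence, converge almost everywhere. It is therefore lower
semicontinuous, and the limit is a minimizer $\Gamma$.

{\it Step 2: its equation.} Put
\[
\mu=\epsilon N^2,\qquad f(n)=cn^{5/3}-\mu n,\qquad
V=f'(n)-\lambda u''/u,\qquad H=-\frac{d^2}{dx^2}-V .
\]
At first $V$ is only in $H^{-1}$. As
$|\langle V,\varphi^2\rangle|\le C\|\varphi\|^{1/2}\|\varphi'\|^{3/2}$, the form
of $H$ on $H^1_0$ is closed and bounded below, and $H$ has compact resolvent.
The variation $\Gamma+s|\varphi\rangle\langle\varphi|$, $s\ge0$, gives
$H+\Gamma\ge0$. The variation $(1+s)\Gamma$ gives $\Tr(H+\Gamma)\Gamma=0$. Thus
$H+\Gamma$ annihilates each eigenfunction of $\Gamma$ with nonzero eigenvalue,
and $H\ge0$ on the kernel of $\Gamma$. In other words, if
$H\varphi_j=E_j\varphi_j$ with real orthonormal $\varphi_j$, then
\[
\Gamma=\sum_{E_j<0}|E_j|\,|\varphi_j\rangle\langle\varphi_j| ,
\]
a finite sum. Let $p=\sum_{E_j<0}E_j^2\varphi_j^2$ be the density of $\Gamma^2$.
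Multiplying the eigenvalue equations by $|E_j|\varphi_j$ and summing gives
\begin{equation}
\tau+p=\tfrac12n''+Vn .
\label{plus}
\end{equation}
Since $\frac12n''=uu''+u'^2$, this can be written as
\begin{equation}
(u^2-\lambda n)\,u''/u=\tau-u'^2+p-nf'(n).
\label{upp}
\end{equation}
The right side is integrable, and $u^2-\lambda n\ge\delta$. Hence $V\in L^1$ and
$\varphi_j\in C^1[0,1]$. A second use of (\ref{upp}) shows that $V$ is
continuous and that $u,\varphi_j\in C^2[0,1]$. The eigenvalue equations now give
$(\tau-p)'=-Vn'=(\lambda u'^2-f(n))'$, that is,
\begin{equation}
\tau-p=\lambda u'^2-f(n)+P
\label{minus}
\end{equation}
with a constant $P$. At $x=0$ we have $n=p=u'=0$, so $P=\tau(0)\ge0$.

{\it Step 3: the parameters are small.} Let $m=\max n$ and
${\cal F}_0={\cal F}-\mu N/3$. The definition of $c_*$ gives
\begin{equation}
\eta+\tfrac13\mu N\le-{\cal F}_0\le(c-c_*)\int_0^1n^{5/3}.
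\label{small}
\end{equation}
Integrating (\ref{plus}) and (\ref{minus}) over $(0,1)$, with $n'=u'=0$ at the
ends, we find
\begin{align*}
t-\lambda\int u'^2+\Tr\Gamma^2&=\tfrac53c\int n^{5/3}-\mu N
+\lambda\delta\int u'^2/u^2,\\
t-\lambda\int u'^2-\Tr\Gamma^2&=-c\int n^{5/3}+\mu N+P .
\end{align*}
These combine to $P=4{\cal F}_0+2\mu N-3\lambda\delta\int u'^2/u^2\le2\mu N$.
With (\ref{small}),
\[
\mu\le3(c-c_*)m^{2/3},\qquad P\le6(c-c_*)m^{5/3}.
\]
Also $m^{5/3}\ge\eta$ for all small $\delta$, so we may choose
$\delta\le(c-c_*)m$.

Now apply (\ref{scale}) with $a=m^{-1/3}$, and translate, so that
$n(0)=\max n=1$. Equations (\ref{plus})--(\ref{minus}) keep their form on the
new interval, with $\mu,P,\delta$ multiplied by $a^2,a^5,a^3$. All three
parameters now tend to zero as $c\downarrow c_*$.

{\it Step 4: the limit $c\downarrow c_*$.} In (\ref{upp}) we have
$\tau\ge u'^2$, $p\ge0$ and $f'(n)\le\frac53c$. Hence
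$u''/u\ge-\frac53c/(1-\lambda)$ and $V\le\frac53c/(1-\lambda)\le2c$. It follows
that $E_j\ge-2c$ and $p\le2cn$. Equation (\ref{minus}) then gives
\[
(1-\lambda)\tau\le(2c+\mu)n+P .
\]
Therefore $|n'|\le C(n+P)$, with $C$ independent of $c$, and
$n+P\ge e^{-C|x|}$. Since $P\to0$, the ends of the interval, where $n=0$, recede
to infinity. On every bounded set $n$ is eventually bounded away from zero, and
$u'$ and $u''$ are bounded, the latter by (\ref{upp}). Along a subsequence, $u$
thus converges in $C^1_{\rm loc}(\R)$ to a function $w$ with $0<w\le1$ and
$w(0)=1$.

{\it Step 5: the limit is constant.} Let $\chi$ be real, smooth and compactly
supported, and take $c$ so close to $c_*$ that the support lies in the interval.
Let $g'=\chi$ and $g_{ij}=\langle\varphi_i,g\varphi_j\rangle$. From
$(H-E_j)g\varphi_j=-2\chi\varphi_j'-\chi'\varphi_j$ we obtain the sum rules
\[
\sum_i(E_i-E_j)g_{ij}^2=\int\chi^2\varphi_j^2,\qquad
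\sum_i(E_i-E_j)^2g_{ij}^2=\int(2\chi\varphi_j'+\chi'\varphi_j)^2 .
\]
Multiply them by $-E_j^2$ and $|E_j|$ respectively, add, and sum over $E_j<0$:
\begin{equation}
\int\bigl[(4\tau-p)\chi^2+2n'\chi\chi'+n\chi'^2\bigr]
=\sum_{E_j<0}\sum_i(-E_j)E_i(E_i-E_j)g_{ij}^2\ \ge0 .
\label{yang}
\end{equation}
The sign holds because the terms with $E_i<0$ cancel under
$i\leftrightarrow j$, and the others are nonnegative. Now
$4\tau-p=\frac32(\tau+p)+\frac52(\tau-p)$. When (\ref{plus}) and (\ref{minus})
are inserted, the terms containing $c$ cancel:
\[
4\tau-p=\tfrac34n''-\tfrac32\lambda\,nu''/u+\tfrac52\lambda u'^2
+\mu n+\tfrac52P .
\]
Substitute this in (\ref{yang}), integrate the second derivatives by parts and
pass to the limit. The result is
\[
\int\bigl[w^2\chi'^2+(1+3\lambda)ww'\chi\chi'+4\lambda w'^2\chi^2\bigr]\ge0 ,
\]
and it extends to all compactly supported $\chi\in C^1$. Put $w=v^3$ and
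$\chi=\zeta/v^2$. The inequality becomes
\begin{equation}
(1-9\lambda)\int\bigl(2v'^2\zeta^2+vv'\zeta\zeta'\bigr)\le\int v^2\zeta'^2 .
\end{equation}
As $vv'\zeta\zeta'\ge-v'^2\zeta^2-\frac14v^2\zeta'^2$ and $v\le1$, we get
$(1-9\lambda)\int v'^2\zeta^2\le\frac54\int\zeta'^2$. We can take $\zeta=1$ on
any given interval with $\int\zeta'^2$ as small as we please. Since
$\lambda<\frac19$, it follows that $v'=0$, and so $w\equiv1$.

{\it Step 6: the value of $c_*$.} Equations (\ref{plus}) and (\ref{minus}) now
give $\tau+p\to\frac53c_*$ and $\tau-p\to-c_*$ as distributions. Hence
$\tau+\frac12p\to c_*$. Let $\zeta$ be real, smooth and compactly supported with
$\|\zeta\|=1$, and put
$M(q)=\langle\zeta e^{iqx},\Gamma\zeta e^{iqx}\rangle$. By Plancherel's theorem
and $M(q)^2\le\|\Gamma\zeta e^{iqx}\|^2$,
\[
\int M\frac{dq}{2\pi}=\int\zeta^2n,\qquad
\int q^2M\frac{dq}{2\pi}=\int(\zeta^2\tau-\zeta\zeta''n),\qquad
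\int M^2\frac{dq}{2\pi}\le\int\zeta^2p .
\]
For any $\kappa>0$ we have
$q^2M+\frac12M^2\ge\kappa^2M-\frac12(\kappa^2-q^2)_+^2$. Integrating and passing
to the limit,
\[
c_*+\int\zeta'^2\ge\kappa^2-\frac{4\kappa^5}{15\pi}.
\]
For $\kappa^3=3\pi/2$ the right side equals $c_0$. Spreading out $\zeta$ gives
$c_*\ge c_0$.
\end{proof}

We also need a weighted form. Let $b>0$ be smooth on an open interval, and let
$\Gamma$ be supported in a compact part of that interval. Put $\beta=b'/(4b)$
and $S_b=\beta'-\beta^2$. Then
\begin{equation}
t(\Gamma)+\frac12\Tr(b\Gamma)^2\ \ge\ c_0\int b^{4/3}n^{5/3}+\frac19W[n]
+\frac89\int S_b\,n .
\label{weighted}
\end{equation}
To see this, set $dy=b^{1/2}dx$ and $\tilde\psi_j(y)=b^{1/4}\psi_j(x)$. Then
$\Tr\tilde\Gamma^2=\Tr(b\Gamma)^2$ and
$\int\tilde n^{5/3}dy=\int b^{4/3}n^{5/3}dx$. Moreover
\[
\int|d\tilde\psi/dy|^2dy=\int|\psi'+\beta\psi|^2dx
=\int(|\psi'|^2-S_b|\psi|^2)\,dx ,
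\]
so that $t$ and $W$ both decrease by $\int S_bn$. Thus (\ref{weighted}) is
(\ref{keyineq}) for $\tilde\Gamma$.

\subsection{Trial density matrices}

The upper bounds use the change of coordinate of March and Young \cite{my},
combined with the density matrix of the three dimensional Fermi gas,
\[
K(x)=\frac34\int_{-1}^1(1-\xi^2)e^{i\xi x}d\xi=\frac{3(\sin x-x\cos x)}{x^3}.
\]
Plancherel's theorem gives
\begin{equation}
\int K^2dx=\frac{6\pi}5,\qquad\int x^2K^2dx=3\pi .
\label{Kint}
\end{equation}
Given a line density $n$ and the local Fermi momentum $k$, let
$\theta(x)=\int_0^xk$ and
\begin{equation}
\Gamma_n(x_1,x_2)=\sqrt{n(x_1)n(x_2)}\;K\bigl(\theta(x_1)-\theta(x_2)\bigr).
\label{trial}
\end{equation}
This is a mixture of the functions $\sqrt n\,e^{i\xi\theta}$, in which $\xi$ has
mean zero and variance $\frac15$. Hence $\Gamma_n\ge0$, its density is $n$, and
\begin{equation}
t(\Gamma_n)=W[n]+\frac15\int nk^2 .
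\label{trialkin}
\end{equation}

For a sphere the trial operator must be shared among the angular momenta. We use
the operator layer cake identity of Cheng and Liu \cite{cl}, which is closely
related to a formula of Frenkel \cite{frenkel}. We include a proof because we
need it in infinite dimensions. The counting argument appears in
Ref.~\cite{sylvester}.

\begin{lemma}\label{cake}
Let $A\ge0$ have finite trace, and let $B>0$ be bounded with bounded inverse.
Put $\Pi_x={\bf 1}(A-xB>0)$ and
$\Gamma=\int_0^\infty(B+s)^{-1}A(B+s)^{-1}ds$. Then
\[
\int_0^\infty\Pi_x\,dx=\Gamma,\qquad
\int_0^\infty x\Tr(B\Pi_x)\,dx=\tfrac12\Tr A\Gamma .
\]
\end{lemma}

\begin{proof}
Let $\nu(X)$ be the number of positive eigenvalues of $X$. For $x>0$ we have
$\Tr(A-xB)_+=x\int_0^\infty\nu(A-x(B+s))\,ds$. By Sylvester's law of inertia,
the integrand counts the eigenvalues of $(B+s)^{-1/2}A(B+s)^{-1/2}$ above $x$.
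Therefore
\begin{equation}
\int_0^\infty\Tr(A-xB)_+\,dx
=\frac12\int_0^\infty\Tr\bigl[(B+s)^{-1}A\bigr]^2ds=\frac12\Tr A\Gamma .
\label{count}
\end{equation}
Replace $A$ by $A+\epsilon|\varphi\rangle\langle\varphi|$ in the first equality
and differentiate at $\epsilon=0^+$. For all but countably many $x$ the operator
$A-xB$ is invertible, and the derivative of the left integrand is
$\langle\varphi,\Pi_x\varphi\rangle$. The difference quotients are bounded by
$\|\varphi\|^2$ and vanish for large $x$. This gives the first identity. The
second follows on writing $(A-xB)_+=(A-xB)\Pi_x$ in (\ref{count}).
\end{proof}

\section{Results and Discussion}

We begin with slabs. Define the nonlocal functional
\begin{equation}
T_{NL}=T_W+\frac13T_{TF}+\frac\pi2\iint\rho(z_1)\rho(z_2)\,
K\Bigl(\int_{z_1}^{z_2}k\,dz\Bigr)^2dz_1dz_2 .
\label{TNL}
\end{equation}
It has no adjustable parameter, and its last term is a convolution in the
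variable $\theta$.

\begin{theorem}\label{slab}
For every density $\rho(z)$ with $\sqrt\rho\in H^1(\R)$,
\begin{equation}
T_{TF}+\tfrac19T_W\ \le\ T_s\ \le\ T_{NL}\ \le\ T_{TF}+T_W .
\label{slabineq}
\end{equation}
Over the nonzero densities of this kind, the ratio $(T_s-T_{TF})/T_W$ has
infimum $\frac19$ and supremum $1$. For the stretched densities $\rho(z/a)$, the
ratio $(T_{NL}-T_{TF})/T_W$ tends to $\frac19$ as $a\to\infty$.
\end{theorem}

\begin{proof}
The first inequality is Proposition~\ref{key}. The second holds because
${\cal E}(\Gamma_n)=4\pi T_{NL}$, by (\ref{trial}) and (\ref{trialkin}).

Let $h(\theta)$ be $k^2$ regarded as a function of $\theta$, and extended by
zero outside the range of $\theta$. Then $\rho\,dz=h\,d\theta/(3\pi^2)$. Using
$2h_1h_2=h_1^2+h_2^2-(h_1-h_2)^2$ and (\ref{Kint}), we obtain
\begin{equation}
T_{NL}=T_{TF}+T_W-G,\qquad
G=\frac1{36\pi^3}\iint[h(\theta_1)-h(\theta_2)]^2K(\theta_1-\theta_2)^2
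\,d\theta_1d\theta_2 .
\label{G}
\end{equation}
This proves the third inequality.

The function $k^2\propto(\sqrt\rho)^{4/3}$ is absolutely continuous, tends to
zero at infinity, and has zero derivative almost everywhere on $\{k=0\}$. Hence
$h$ is absolutely continuous, and
\[
\int h'(\theta)^2d\theta=\int_{k>0}k^{-1}(dk^2/dz)^2dz=\frac{32\pi^2}3T_W .
\]
Now $\|h(\cdot+x)-h\|^2\le x^2\|h'\|^2$, and the ratio of the two sides tends to
one as $x\to0$. By (\ref{Kint}), $G\le\|h'\|^2/(12\pi^2)=\frac89T_W$. Stretching
replaces $h(\theta)$ by $h(\theta/a)$, and dominated convergence gives
\begin{equation}
G/T_W\to\tfrac89\qquad(a\to\infty).
\label{slow}
\end{equation}
This proves the last statement and identifies the infimum. For the supremum,
replace $\rho$ by $\epsilon\rho$ and let $\epsilon\to0$. Then
$T_{TF}/T_W\to0$, while $T_s\ge T_W$.
\end{proof}

For slabs the second order gradient expansion is thus a lower bound however
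large the gradients are. The values $\lambda=\frac19$ and $\lambda=1$ are the
exact ends of the range of the effective Weizs\"acker coefficient. Adding
$U[\rho]$ and minimizing over planar densities of given charge yields, in an
obvious notation,
\begin{equation}
E_{\lambda=1/9}\ \le\ E_{KS}\ \le\ E_{NL}\ \le\ E_{\lambda=1}.
\label{bracket}
\end{equation}
Two orbital free calculations therefore enclose the KS energy of any jellium
slab, for any exchange-correlation functional of the density.

We turn to finite systems. For a spherical density let
\[
T_C=\frac16\int\frac{\rho}{r^2}\,d^3r ,
\]
which is finite by Hardy's inequality.

\begin{theorem}\label{sphere}
For every spherical density,
\begin{equation}
T_{TF}+\tfrac19T_W-T_C\ \le\ T_s\ \le\ T_{TF}+T_W+T_C .
\label{sphineq}
\end{equation}
\end{theorem}

\begin{proof}
Note that $T_C=\frac13\int nr^{-2}dr$.

{\it Lower bound.} Apply (\ref{pauli}) with $b=1/r$, keeping the larger angular
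momentum of each pair. The pairs whose larger member is $l$ have total weight
$(l+1)^4-l^4=(2l+1)[2l(l+1)+1]$. Hence
\[
\sum_l(2l+1)\,l(l+1)\Tr(r^{-2}\gamma_l)\ \ge\
\frac12\Tr(r^{-1}\Gamma)^2-\frac12\int\frac n{r^2}\,dr .
\]
Now use (\ref{weighted}), with $S_b=3/(16r^2)$. The support condition is removed
by cutoffs near $0$ and $\infty$, which converge in $H^1$ by Hardy's inequality.
The total coefficient of $\int nr^{-2}$ is
$\frac89\cdot\frac3{16}-\frac12=-\frac13$, as claimed.

{\it Upper bound.} Suppose first that $\rho$ is supported in a compact interval
$J\subset(0,\infty)$. Apply Lemma~\ref{cake} on $L^2(J)$ with $B=r^{-2}$ and
$A=r^{-1}\Gamma_nr^{-1}$. The integral over $s$ is elementary and gives
\[
\Gamma(r_1,r_2)=\Gamma_n(r_1,r_2)\,\frac{\omega}{\sinh\omega},\qquad
\omega=\ln(r_1/r_2).
\]
The function $\omega/\sinh\omega$ is the Fourier transform of the probability
density $\frac\pi4\cosh^{-2}(\pi\alpha/2)$, which has mean zero and variance
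$\frac13$. Thus $\Gamma$ is a mixture of the functions
$\sqrt n\,e^{i\xi\theta+i\alpha\ln r}$, with $\xi$ and $\alpha$ independent. Its
density is $n$, and
\[
t(\Gamma)=T_W+\tfrac13T_{TF}+T_C .
\]

Let $\Lambda_l(x)$ be the piecewise linear function on $[0,\infty)$ that equals
one at the node $l(l+1)$ and zero at all other such nodes. Then
\[
\sum_l\Lambda_l=1,\qquad\sum_ll(l+1)\Lambda_l(x)=x,\qquad
\int_0^\infty\Lambda_l\,dx=2l+1 .
\]
The operators $\gamma_l=(2l+1)^{-1}\int\Lambda_l(x)\Pi_x\,dx$ therefore lie
between $0$ and $1$, and $\sum_l(2l+1)\gamma_l=\Gamma$. By Lemma~\ref{cake}
their centrifugal energy in (\ref{sphkin}) is $\frac12\Tr A\Gamma$. Put
$g=n/(rk)=2rk^2/(3\pi)$. Using $\omega/\sinh\omega\le1$ and (\ref{Kint}),
\[
\frac12\Tr A\Gamma\le\frac12\iint g(\theta_1)g(\theta_2)
K(\theta_1-\theta_2)^2d\theta_1d\theta_2
\le\frac{3\pi}5\int g^2d\theta=\frac25\int nk^2dr=\frac23T_{TF}.
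\]
This proves the upper bound for such $\rho$.

For general $\rho$, approximate $\sqrt\rho$ in $H^1(\R^3)$ by radial cutoffs.
The right side of (\ref{sphineq}) converges. The trial matrices have bounded
$\Tr(1-\nabla^2)\gamma$, so a subsequence converges weakly. The limit lies
between $0$ and $1$, has density $\rho$ by Rellich's theorem, and has kinetic
energy at most the lower limit of the kinetic energies.
\end{proof}

For a jellium sphere $T_{TF}$, $T_W$ and $T_C$ scale as the volume, the surface
and the radius. The lower bound implies the Lieb--Thirring conjecture for every
spherical density with $T_W\ge9T_C$. Some term such as $T_C$ is needed in it.
For two electrons in one orbital whose square is the unit Gaussian,
$T_s=T_W=\frac34$ and
$T_{TF}=(3/5)^{5/2}(6\pi^2)^{2/3}/(2\pi)\simeq0.674>\frac23$, so that
$T_s<T_{TF}+\frac19T_W$. As in (\ref{bracket}), minimizing the two sides of
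(\ref{sphineq}) encloses the spherical KS energy.

We next remove the symmetry. Let $\Omega$ be a bounded open set with smooth
boundary. Let $s({\bf r})$ be the signed distance to the surface of the enlarged
set $L\Omega$, negative inside. Fix a profile $\varrho(s)$ with
$\sqrt\varrho\in H^1_{\rm loc}$, equal to $\rho_0>0$ for $s\le0$ and to zero for
large $s$. Let $\sigma=\frac12\int|(\sqrt\varrho)'|^2ds$, and let $G$ be given
by the integral in (\ref{G}) for this profile. Since $h$ is not constant, the
proof of Theorem~\ref{slab} shows that $0<G\le\frac89\sigma$.

\begin{theorem}\label{drop}
Let $\rho({\bf r})=\varrho(s({\bf r}))$, and let
${\cal A}=L^2|\partial\Omega|$ be the surface area. For large $L$,
\begin{equation}
T_{TF}+\tfrac19T_W-CL^{5/3}\ \le\ T_s\ \le\
T_{TF}+T_W-G{\cal A}+CL^{5/3},
\label{dropineq}
\end{equation}
where $C$ depends only on $\Omega$ and $\varrho$. In particular
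$T_{TF}<T_s<T_{TF}+T_W$ for all sufficiently large $L$.
\end{theorem}

\begin{proof}
We have $T_W=\sigma{\cal A}+O(L)$, so the last statement follows from
(\ref{dropineq}). To prove (\ref{dropineq}) we localize and flatten the surface,
as is usual for two term Weyl asymptotics \cite{fg}.

Put $\ell=L^{1/3}$. Choose fixed smooth nonnegative functions $\chi,\chi_0$ of
$s/\ell$, with $\chi^2+\chi_0^2=1$, $\chi=0$ for $s\le-2\ell$ and $\chi=1$ for
$s\ge-\ell$. Cover the surface by patches of diameter of order $\ell$, with
bounded overlap. Take smooth functions $\eta_a$, $a\ge1$, supported in the
patches, with $\sum\eta_a^2=1$ and $|\nabla\eta_a|\le C/\ell$. Extend them along
the normals to $|s|<3\ell$, and put $\chi_a=\eta_a\chi$. Then
$\sum_{a\ge0}\chi_a^2=1$ near the support of $\rho$, and
\begin{equation}
\sum_{a\ge0}\int\rho\,|\nabla\chi_a|^2\le CL^2/\ell=CL^{5/3}.
\label{ims}
\end{equation}
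Over each patch use coordinates $({\bf y},s)$, where ${\bf y}$ is the projection
of the nearest surface point on a fixed tangent plane. In these coordinates the
metric is Euclidean up to a factor $1+O(\ell/L)$. We transfer orbitals to and
from them by substitution, without a Jacobian. This preserves the density
pointwise. It changes volumes, kinetic energies and the norm of a density matrix
restricted to the patch by at most a factor $Z=1+C\ell/L$. Such factors will
multiply energies whose sum is $O(L^2\ell)$, so they cost
$O(L\ell^2)=O(L^{5/3})$. Below, $e=\frac3{10}\rho k^2$ is the Thomas--Fermi
energy density and $\|\eta_a\|^2=\int\eta_a^2\,d^2y$.

{\it Lower bound.} For any $\gamma$ admissible in (\ref{Ts}),
\[
\Tr(-\nabla^2\gamma)=\sum_{a\ge0}\Bigl[\Tr(-\nabla^2\chi_a\gamma\chi_a)
-\frac12\int\rho\,|\nabla\chi_a|^2\Bigr].
\]
The momentum distribution of $\chi_0\gamma\chi_0$ is at most $\int\chi_0^2$, and
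its integral with the measure $d^3q/(2\pi)^3$ is $\frac12\rho_0\int\chi_0^2$.
The kinetic energy is least when the Fermi sphere is filled \cite{ly}, so it is
at least $\int\chi_0^2e$.

For $a\ge1$ pass to flat coordinates. Define operators in the variable $s$ by
the partial expectation values
\[
\gamma_{\bf q}=\|\eta_a\|^{-2}\langle\eta_ae^{i{\bf q}\cdot{\bf y}},\,
\gamma\,\eta_ae^{i{\bf q}\cdot{\bf y}}\rangle_{\bf y}.
\]
They lie between $0$ and $Z$, and $\Gamma=\pi^{-1}\int\gamma_{\bf q}d^2q$ has
density $n=2\pi\varrho$. By Plancherel's theorem, and (\ref{transverse}) applied
to $\gamma_{\bf q}/Z$, the flat kinetic energy of $\chi_a\gamma\chi_a$ is at
least
\[
\frac{\|\eta_a\|^2}{4\pi Z}
\Bigl[t(\chi\Gamma\chi)+\frac12\Tr(\chi\Gamma)^2\Bigr].
\]
Apply (\ref{weighted}) to $\chi\Gamma\chi$ with $b=1/(\chi+\epsilon)$. Since
$b\chi^2\le\chi$, we have $\Tr(b\chi\Gamma\chi)^2\le\Tr(\chi\Gamma)^2$. The
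function $|S_b|\chi^2$ is supported in $[-2\ell,-\ell]$ and is at most
$C/\ell^2$, uniformly in $\epsilon$. Also $W[\chi^2n]\ge4\pi\sigma$. Letting
$\epsilon\to0$ gives the lower bound
\[
Z^{-1}\|\eta_a\|^2\Bigl[\int\chi^2e\,ds+\frac\sigma9-\frac C\ell\Bigr].
\]
Finally $\sum_a\|\eta_a\|^2={\cal A}\,(1+O(\ell/L))$. Summing over $a$ and using
(\ref{ims}) proves the first inequality.

{\it Upper bound.} Take $\Gamma_n$ from (\ref{trial}) with $n=2\pi\varrho$. It
is a bounded operator, since $k$ is bounded and $K$ is integrable. The planar
state $\gamma_{\bf q}=Z^{-1}{\bf 1}(Z\Gamma_n>q^2)$ has density $\varrho$.
Transferred to patch $a$, it gives an operator $0\le\gamma^{(a)}\le1$. Let
$\gamma^{(0)}$ be the Fermi sea of density $\rho_0$. Then
$\gamma=\sum_{a\ge0}\chi_a\gamma^{(a)}\chi_a$ is admissible in (\ref{Ts}).

Up to terms bounded by (\ref{ims}), the piece $a=0$ has energy $\int\chi_0^2e$.
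Up to such terms and factors $Z$, Eqs.~(\ref{nested}) and (\ref{trialkin}) show
that the piece $a\ge1$ has energy
\[
\|\eta_a\|^2\Bigl[\sigma+\frac13\int\chi^2e\,ds
+\frac1{8\pi}\Tr(\chi\Gamma_n^2\chi)\Bigr].
\]
As in (\ref{G}), the last term in the bracket equals
\[
\frac23\int\chi^2e\,ds-\frac1{36\pi^3}\iint
\bigl[(\chi^2h)(\theta_1)-(\chi^2h)(\theta_2)\bigr]
\bigl[h(\theta_1)-h(\theta_2)\bigr]K(\theta_1-\theta_2)^2d\theta_1d\theta_2 .
\]
Let $k_0=(3\pi^2\rho_0)^{1/3}$. The integrand differs from that of $G$ only when
one variable is below $-k_0\ell$ and the other is positive. Since
$K(x)^2\le Cx^{-4}$, the subtracted term is $G+O(\ell^{-2})$. Summing over $a$
proves the second inequality.
\end{proof}

Three consequences can be noted.
\begin{enumerate}
\item The coefficients $\frac19$ and $1$ are optimal in Theorem~\ref{sphere} as
well, whatever multiple of $T_C$ is allowed. For $\frac19$, take a large ball in
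Theorem~\ref{drop}, for which $T_C=O(L)$, and a broad profile, for which
$G/\sigma$ is close to $\frac89$ by (\ref{slow}). For $1$, use $T_s\ge T_W$ and
a rapidly oscillating density.

\item The exact factor $F=(T_s-T_W)/T_{TF}$ has the large $N_e$ form assumed in
Ref.~\cite{nsk}. Let $Q=|\partial\Omega|/|\Omega|^{2/3}$. To leading order
$T_{TF}=\frac3{10}k_0^2N_e$ and ${\cal A}=Q(N_e/\rho_0)^{2/3}$. Writing
$F=1-A_1N_e^{-1/3}$, we obtain from (\ref{dropineq})
\begin{equation}
\frac{10\,Q}{3k_0^2\rho_0^{2/3}}\,G-CN_e^{-1/9}\ \le\ A_1\ \le\
\frac{10\,Q}{3k_0^2\rho_0^{2/3}}\,\frac{8\sigma}9+CN_e^{-1/9}.
\label{A1}
\end{equation}
The ratio of the two leading terms tends to one as the profile broadens.

\item No single value of $A_1$ is correct for all these clusters. The lower
limit in (\ref{A1}) grows without bound as the shape is elongated, and the upper
limit tends to zero as the profile broadens. Any factor $F$ that depends only on
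$N_e$ therefore makes, for some shapes, an error of order at least $N_e^{2/3}$.
This is the order of the energy differences between shapes.
\end{enumerate}

Finally, Proposition~\ref{key} gives a bound with no assumption on the geometry.

\begin{theorem}\label{general}
For every density on $\R^3$,
\begin{equation}
T_s\ \ge\ (3/4)^{1/3}\,T_{TF}+\tfrac1{27}T_W .
\label{genineq}
\end{equation}
\end{theorem}

\begin{proof}
We use two known inequalities for a nonnegative operator valued potential
${\cal V}$ on the line:
\[
\Tr(-\partial^2-{\cal V})_-\le\frac4{3\sqrt3\,\pi}\int\Tr{\cal V}^{3/2},\qquad
\Tr(-\partial^2-{\cal V})_-^{3/2}\le\frac3{16}\int\Tr{\cal V}^2 .
\]
The first is due to Read and Schulz \cite{rs} and the second to Laptev and Weidl
\cite{lw}. Applied in turn to two coordinates ${\bf y}$, by the lifting argument
of Ref.~\cite{lw}, they give
\[
\Tr(-\nabla_{\bf y}^2-{\cal V})_-\le\frac1{4\sqrt3\,\pi}\int\Tr{\cal V}^2d^2y .
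\]
Let $\gamma$ be admissible in (\ref{Ts}), and put
$\Gamma_{\bf y}(z_1,z_2)=4\pi\gamma({\bf y},z_1;{\bf y},z_2)$. The choice
${\cal V}=\frac{\sqrt3}2\Gamma_{\bf y}$ gives
\[
\Tr(-\nabla_{\bf y}^2\gamma)\ge\frac1{4\pi}\int
\frac{\sqrt3}4\Tr\Gamma_{\bf y}^2\,d^2y ,
\]
first for $\gamma$ of finite rank and then by monotone convergence. The kinetic
energy along $z$ is $(4\pi)^{-1}\int t(\Gamma_{\bf y})\,d^2y$. For almost every
${\bf y}$ apply (\ref{weighted}) with the constant $b^2=\sqrt3/2$, for which no
support condition is needed. This yields
\[
T_s\ge(3/4)^{1/3}T_{TF}+\frac1{18}\int|\partial_z\sqrt\rho|^2d^3r .
\]
Averaging over the three choices of the $z$ axis gives (\ref{genineq}).
\end{proof}

This strengthens the bound of Ref.~\cite{rs} by a positive gradient term. It
does not improve the coefficient of $T_{TF}$, and so does not supersede the
result of Uyar mentioned in the Introduction.

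\section{Conclusion}

We have shown that the effective Weizs\"acker coefficient of any planar density
lies between $\frac19$ and $1$, and that both limits are sharp. The functional
$T_{NL}$ is a variational upper bound which is exact to second order in the
gradients. The same two coefficients bound the kinetic energy of all spherical
densities, up to the explicit term $T_C$, and of large droplets of any smooth
shape, up to $O(N_e^{5/9})$. For the droplets, the bounds justify the
$N_e^{-1/3}$ dependence of the factor $F(N_e)$ and show that its coefficient
cannot be universal.

Several questions remain open. We have not proved the Lieb--Thirring or the
March--Young conjecture for arbitrary densities. We do not claim that the
coefficient of $T_C$ or the exponent $\frac59$ is optimal. For small clusters
with discrete ions, Theorem~\ref{general} bounds the energy from below, but no
bound on the error of the bondlengths follows. Extending Theorem~\ref{drop} to a
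crystalline interior would be a natural next step.

\end{document}
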